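\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\nul}{\big|_{\rm null}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Trace Anomaly and Loss of Conformal Invariance\\[4pt]
in Foliation Preserving Gravity in Any Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Nakayama found an $R^2$ term in the four-dimensional holographic trace anomaly
of a gravity theory that is invariant only under foliation preserving
diffeomorphisms. Such a term does not by itself exclude conformal invariance,
because an unimproved energy-momentum tensor also produces it. We study the
general two-derivative theory, projectable or not, in every boundary dimension
$d\geq3$. We show that in every even dimension the anomaly violates the
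Wess-Zumino condition exactly when the kinetic coupling $\lambda$ differs from
its Einstein value, and we compute it completely in $d=6$. When the scalar mode
has positive squared speed, an exact three-point function excludes every scalar
improvement, and it excludes all improvements unless the scalar and the graviton
have the same speed. For $\lambda\neq1$ the spectrum always contains a ghost or
a tachyon. Finally, for projectable theories with any number of derivatives, we
prove that the anomaly is the only obstruction to restoring the Hamiltonian
constraint in the derivative expansion.
\end{abstract}

\section{Introduction}

The radial direction of holography encodes the renormalization scale, so it is
natural to ask what happens if the bulk theory is invariant only under the
diffeomorphisms that preserve the radial foliation. These include the
Poincar\'e and scaling isometries of AdS space, but not the special conformal
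ones. Nakayama \cite{N12} studied this question in a radial version of
Ho\v{r}ava gravity \cite{Horava} with one coupling $\lambda$. In $d=4$ he found
the integrated anomaly
\begin{align}
\A\ \propto\ \int d^4x\sqrt{G}\left(\mathrm{Weyl}^2-\mathrm{Euler}
+\frac23\,\frac{\lambda-1}{4\lambda-1}R^2\right). \label{old}
\end{align}
The last term violates the Wess-Zumino condition \cite{Bonora}, and he concluded
that the dual theory is scale invariant but not conformal (see also
\cite{Nrev}). He expected a similar violation in $d=6,8,\dots$ but did not
compute it. He also left open whether such bulk theories can have unitary duals
in $d>4$, where unitary non-conformal fixed points exist \cite{ENR}.

Later holographic work has studied two-point functions. Li, L\"u and Zhang
\cite{LLZ} found a non-zero two-point function of the trace in Horndeski
gravity. Nakayama \cite{N26} did the same for Einstein-aether theory in
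four-dimensional de Sitter space, identified the virial current, and computed
three-point functions of probe scalars. As he points out there, the two-point
function cannot exclude that the trace is removed by an improvement, and he
assumes that it is not. The anomaly \eqref{old} has the same weakness. On the
field theory side, scale invariance and unitarity imply conformal invariance in
$d=2$ \cite{Polchinski}. In $d=4$ there are strong arguments
\cite{LPR,DKST,DFKLP} and a recent theorem under operational hypotheses
\cite{OpenAI}. These results do not apply to other dimensions.

In this paper we treat the general two-derivative foliation preserving theory.
The lapse is either projectable, or it is local and comes with the acceleration
term of Blas, Pujol\`as and Sibiryakov \cite{BPS}. The theory has a scalar mode,
and we write $s$ for its squared speed relative to the graviton. Our results are
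the following.
\begin{enumerate}
\item In every even $d\geq4$ the integrated anomaly is Weyl invariant if and
only if $\lambda=1$. This establishes the expectation of \cite{N12}. The
complete anomaly in $d=6$ is \eqref{A6}, and the quadratic part for all even $d$
is \eqref{Aquad}.
\item For $\lambda\neq1$, $s>0$ and every $d\geq3$, the three-point function
\eqref{three} is not that of a conformal field theory with a scalar improvement
term. If $s\neq1$, it is not that of a conformal field theory with any
improvement term, whether or not the theory is unitary.
\item For $\lambda\neq1$ and every $d\geq3$, the spectrum contains a ghost or a
tachyon. This includes a range of couplings in which the two-point function of
the energy-momentum tensor is reflection positive.
\item For $\lambda\neq1$, the divergences of the non-projectable theory are all
local if and only if $d\leq9$.
\item In a projectable theory with any number of derivatives, a local first
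class Hamiltonian constraint can be restored in the derivative expansion if and
only if the integrated anomaly is Weyl invariant.
\end{enumerate}
We work at the classical level in the bulk, with the standard dictionary and the
Hamilton-Jacobi method of \cite{dBVV,PS}. Our main tool is an exact identity for
an insertion of the trace at null momentum. The idea of using such insertions
comes from the dilaton amplitudes of \cite{LPR,DKST}.

Section 2 explains why the $R^2$ term is inconclusive and gives two sharper
tests. Section 3 carries out the holographic renormalization. Section 4 derives
the identity and applies the tests, and section 5 deals with unitarity. Section
6 lists what remains open. The fifth result is proved in the appendix.

\section{Can a conformal field theory imitate the anomaly?}

We use Euclidean signature, with $R>0$ on the sphere. We abbreviate
$\int d^dx\sqrt G$ to $\int$, and write
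\begin{align}
q=\frac d2\ ,\qquad J=\frac{R}{2(d-1)}\ ,\qquad
P_{\mu\nu}=\frac{R_{\mu\nu}-JG_{\mu\nu}}{d-2}\ ,\qquad
|P|^2=P_{\mu\nu}P^{\mu\nu}.
\end{align}
The Bianchi identity reads $D^\mu P_{\mu\nu}=D_\nu J$. Under
$\delta_\sigma G_{\mu\nu}=2\sigma G_{\mu\nu}$ we have
$\delta_\sigma P_{\mu\nu}=-D_\mu D_\nu\sigma$ and
$\delta_\sigma J=-2\sigma J-\Box\sigma$.

Let $\Gamma=-\log Z$, so that $\delta_\sigma\Gamma=-\int\sigma\langle T\rangle$,
where $T$ is the trace of the energy-momentum tensor. The integrated anomaly is
defined by
\begin{align}
\Gamma[e^{2\tau}G]=\Gamma[G]-\tau\A[G]\qquad(\tau\ \text{constant}). \label{defA}
\end{align}
If $\langle T\rangle$ is a local function of the metric, commuting
$\delta_\sigma$ with a constant rescaling gives the Wess-Zumino condition
$\delta_\sigma\A=0$.

A minimally coupled free scalar in $d=4$ has a term $\int J^2/32\pi^2$ in $\A$
\cite{Duff}, although it is conformal in flat space. More generally, take a
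conformal field theory with a scalar primary $L$ of dimension $d-2$, and set the
source of $L$ equal to $J$. We call this a scalar improvement. Since $J$
transforms like the source except for the term $-\Box\sigma$, we obtain
\begin{align}
\delta_\sigma\Gamma=-\int\langle L\rangle\Box\sigma+\text{local}\ ,\qquad
\delta_\sigma\A=\int\ell\,\Box\sigma\ , \label{impr}
\end{align}
with a local scalar $\ell$. The variation of \eqref{old} has exactly this form.

To do better, take the metric $e^{2\zeta}(\delta_{\mu\nu}+h_{\mu\nu})$ with $h$
transverse and traceless. Let $\zeta$, $h$ and $\sigma$ be plane waves with
amplitudes $\zeta_0$, $h_0^{\mu\nu}$, $\sigma_0$ and momenta $p_1,p_2,p_3$ that
sum to zero. We also write $p_i$ for the magnitudes. If $X$ is a covariant
functional linear in $\sigma$, its term of order $\zeta_0h_0$ is
$\sigma_0\zeta_0h_0^{\mu\nu}p_{3\mu}p_{3\nu}$ times a function of the three
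magnitudes. We denote by $X\nul$ this function continued to $p_3=0$ at fixed
$p_1,p_2$. For example, $\int J\Box\sigma\nul=p_1^2$. The quantity
$\delta_\sigma\Gamma\nul$ is a component of the three-point function of the
energy-momentum tensor.

We need one fact about conformal three-point functions. At separated points they
are finite sums of polynomials times powers of the three distances. Their
Fourier transforms are therefore finite sums of polynomials times the integrals
\begin{align}
\int_0^\infty dy\,y^{a}\prod_{i=1}^3p_i^{b_i}K_{b_i}(p_iy)\ , \label{KKK}
\end{align}
regularized at $y=0$ \cite{BMS}. Contact terms add polynomials times powers or
logarithms of a single $p_i$. This gives two tests.

\emph{Test A. With a scalar improvement, $\delta_\sigma\Gamma\nul$ is a function
of $p_1$ plus a polynomial, and $\delta_\sigma\A\nul$ does not depend on $p_2$.}
Indeed, a scalar has no term linear in $h$, so there are only two contributions
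to \eqref{impr}. The first is the $h$ term of $\Box\sigma$ times the $\zeta$
term of $\langle L\rangle$ or $\ell$, which depends only on $p_1$. The second is
$p_3^2$ times the $\zeta h$ term of $\langle L\rangle$ or $\ell$. The leg $L$
enters \eqref{KKK} with $b_3=q-2>-1$, so this contribution vanishes as
$p_3\to0$.

\emph{Test B. Suppose that the energy-momentum tensor is any finite sum of
primaries and descendants of a non-logarithmic conformal field theory. Then
$\delta_\sigma\Gamma\nul$ is holomorphic for non-zero $p_1,p_2$ in the closed
upper half plane with ${\rm Re}(p_1+p_2)>0$.} Indeed, the integrand of
\eqref{KKK} decays as $e^{-(p_1+p_2+p_3)y}$. Every coefficient in its expansion
at small $p_3$ is thus holomorphic in that region, and so are the contact terms.

\section{Holographic renormalization of the general two-derivative theory}

We write the bulk metric as
\begin{align}
ds^2=N^2dr^2+G_{\mu\nu}(dx^\mu+N^\mu dr)(dx^\nu+N^\nu dr)\ ,
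\end{align}
and set $z=e^{-r}$. A dot denotes $\partial_r$, and the boundary is at $z=0$.
Let $K_{\mu\nu}=(\dot G_{\mu\nu}-2D_{(\mu}N_{\nu)})/2N$,
$k_{\mu\nu}=K_{\mu\nu}-G_{\mu\nu}$, $k=G^{\mu\nu}k_{\mu\nu}$ and
$a_\mu=D_\mu\log N$. The action is
\begin{align}
I=\int dr\int N\left(k_{\mu\nu}k^{\mu\nu}-\lambda k^2-R-\alpha\,a_\mu a^\mu\right),
\qquad\lambda\neq\frac1d\ . \label{action}
\end{align}
The terms linear in $K$ are a total derivative, namely the volume counterterm.
Up to rescalings, \eqref{action} is the general parity even two-derivative
action with a non-degenerate kinetic term, the AdS vacuum
$G_{\mu\nu}=z^{-2}\delta_{\mu\nu}$, $N=1$, and a healthy graviton. The model of
\cite{N12} has $\alpha=0$, and Einstein gravity has in addition $\lambda=1$.

We put $\beta=1/\alpha$ for a local lapse, and $\beta=0$ for a projectable lapse
$N=N(r)$. The remaining case, a local lapse with $\alpha=0$, is dealt with
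below. The useful combinations of couplings are
\begin{align}
\ve=\frac{(d-1)(\lambda-1)}{d\lambda-1}\ ,\qquad
s=\ve\left(\beta-\frac{d-2}{d-1}\right).
\end{align}

Let $S[G]$ be the on-shell action as a functional of the metric on the cut-off
surface. The canonical momentum is
$t^{\mu\nu}=k^{\mu\nu}-\lambda kG^{\mu\nu}=G^{-1/2}\,\delta S/\delta G_{\mu\nu}$,
with trace $t$. The Hamiltonian is $\int N(\Hh+\alpha a^2)$, where
\begin{align}
\Hh=2t+(t,t)+R\ ,\qquad
(t,t')=t_{\mu\nu}t'^{\mu\nu}-\frac{\lambda}{d\lambda-1}\,t\,t'\ .
\end{align}
Varying a local lapse gives, with $\chi=\alpha\log N$,
\begin{align}
\Hh=2\Box\chi+\beta(D\chi)^2\ . \label{HJ}
\end{align}
A projectable lapse gives $\int\Hh=0$. On a closed leaf this is equivalent to
\eqref{HJ} with $\beta=0$ for some function $\chi$. One equation therefore
covers both theories.

We expand $S=\sum_{1\leq m<q}S_m+\Gamma+\cdots$ and
$\chi=\sum_{m\geq1}\chi_m$. Under a constant rescaling, $S_m$ is multiplied by
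$e^{(d-2m)\tau}$ and $\chi_m$ by $e^{-2m\tau}$. The dots vanish at the boundary.
Let $t_m$ be the momentum derived from $S_m$. At each order \eqref{HJ} becomes
\begin{align}
2t_m+u_m&=2\Box\chi_{m-1}\ , \label{rec1}\\
u_m&=\delta_{m1}R+\sum_{i+j=m}(t_i,t_j)-\beta\sum_{i+j=m-1}D\chi_i\cdot D\chi_j\ ,
\nonumber
\end{align}
where $\chi_0=0$. For $m=q$ the momentum $t_m$ is replaced by that of $\Gamma$.
Integrating \eqref{rec1} and using \eqref{defA}, we find
\begin{align}
S_m=-\frac{U_m}{d-2m}\ ,\qquad \A=U_q\ ,\qquad U_m\equiv\int u_m\ . \label{rec2}
\end{align}
Equation \eqref{rec1} then fixes $\chi_{m-1}$ up to an irrelevant constant, and
the recursion continues. Every $U_m$ is a polynomial in $\ve$ and $\beta$. At
$\ve=0$ the Einstein solution with $\chi=0$ solves the recursion for any
$\beta$, so the anomaly is then the Weyl invariant one of \cite{HS}.

The first step gives $t_1^{\mu\nu}=P^{\mu\nu}-JG^{\mu\nu}$, and hence
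\begin{align}
u_2=|P|^2-J^2+\ve J^2\ ,\qquad
\delta_\sigma U_2=\int\sigma\left((d-4)u_2-2\ve\Box J\right). \label{U2}
\end{align}
In $d=4$ this reproduces \eqref{old} and shows that it holds for every $\beta$.
In $d>4$ we obtain $\chi_1=\ve J/(d-4)$.

For a local lapse with $\alpha=0$, the right hand side of \eqref{HJ} is zero,
and \eqref{U2} would require $\ve\Box J=0$. When $\lambda\neq1$, that version
thus does not admit arbitrary boundary metrics, in line with its known
constraint on the mean curvature \cite{BR}. We do not consider it further, and
we read the model of \cite{N12} as the projectable one.

In $d=6$ we have $\A=2\int(t_1,t_2)-\beta\int(D\chi_1)^2$. The first term is
minus the variation of $U_2$ along
\begin{align}
\delta G_{\mu\nu}=t_{1\mu\nu}-\frac{\lambda}{6\lambda-1}t_1G_{\mu\nu}
=P_{\mu\nu}-\frac\ve5JG_{\mu\nu}\ .
\end{align}
Along $P_{\mu\nu}$ we have $\delta\log\sqrt G=J/2$ and
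$\delta J=-(4|P|^2+J^2)/10$. The term $\ve J^2$ therefore contributes
$\ve\int(\frac45J|P|^2-\frac3{10}J^3)$, and the rest of $u_2$ gives the Einstein
anomaly. The second direction is a Weyl variation with $\sigma=-\ve J/10$. By
\eqref{U2} it contributes $\frac\ve5\int J(u_2-\ve\Box J)$. The sum is
\begin{align}
\A=\A_{\rm E}+\int\left[\ve\Big(J|P|^2-\frac12J^3\Big)+\frac{\ve^2}5J^3
+\frac{\ve s}4J\Box J\right]\qquad(d=6). \label{A6}
\end{align}
Here $\A_{\rm E}=\frac14\int(P^{\mu\nu}B_{\mu\nu}+2\,{\rm tr}P^3-3J|P|^2+J^3)$
is the result of \cite{HS}, and $B_{\mu\nu}=\Box P_{\mu\nu}+\cdots$ is the Bach
tensor.

For $\beta=0$ the recursion is local. For $\beta\neq0$ it involves $\Box^{-1}$,
but \emph{each $U_m$ is still local through third order in the fluctuation of
the metric around flat space}. We prove this by induction, together with the
statement
\begin{align}
\chi_j=c_j\Box^{j-1}J+\tilde\chi_j\ , \label{split}
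\end{align}
where $c_j$ is constant, $\tilde\chi_j$ starts at second order, and
$\Box\tilde\chi_j$ is local at that order. In $\int D\chi_i\cdot D\chi_j$ the
mixed terms can be written with $\Box\tilde\chi$, and the term with two
$\tilde\chi$ is of fourth order. Hence $U_m$ is local through third order, and
$2t_m+u_m$ is local through second order. The linear part of $2t_m+u_m$ can only
be a multiple of $\Box^{m-1}J$, which gives \eqref{split} for $j=m-1$.

We next solve the linearized equations for $\ve\neq0$. Define
\begin{align}
f_\gamma(y)=\frac{2^{1-\gamma}}{\Gamma(\gamma)}\,y^\gamma K_\gamma(y)
=\sum_{0\leq j<\gamma}f_{\gamma,j}\,y^{2j}+\cdots\ ,\qquad
f_{\gamma,j}=\frac{(-1)^j\,\Gamma(\gamma-j)}{4^j\,j!\,\Gamma(\gamma)}\ .
\end{align}
The first non-analytic term is of order $y^{2\gamma}$. For integer $\gamma$, the
first logarithm in $-yf_\gamma'(y)$ is
$(-1)^\gamma4^{1-\gamma}\Gamma(\gamma)^{-2}\,y^{2\gamma}\log y$.

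The tensor mode has $N=1$, $N^\mu=0$ and $k=0$. As in Einstein gravity,
$h=h_0f_q(pz)$ and $S=\frac14z^{-d}h_{\mu\nu}\dot h_{\mu\nu}$. Vector modes are
pure gauge.

For the scalar mode we put $G_{\mu\nu}=z^{-2}e^{2\zeta}\delta_{\mu\nu}$,
$N=1+n$ and $N^\mu=\partial_\mu\omega$, with $n=0$ in the projectable theory.
Then $k^\mu{}_\nu=v\,\delta^\mu_\nu+p_\mu p_\nu\,\omega$, where $v=\dot\zeta-n$.
The equation for $\omega$ is $v+p^2\omega=\lambda k$. Eliminating $\omega$
leaves the Lagrangian
\begin{align}
z^{-d}\left[\frac{(d-1)^2}{\ve}v^2
-p^2z^2\Big((d-1)(d-2)\zeta^2+2(d-1)n\zeta+\alpha n^2\Big)\right].\label{L2}
\end{align}
Define $\psi$ by $v=-\ve p^2z^2\psi/(d-1)$, and set $\chi=(d-1)(\psi-\zeta)$,
which agrees with \eqref{HJ}. The equation for $\zeta$ and the definition of $v$
give
\begin{align}
\dot\psi=n-\frac{d-2}{d-1}\chi\ ,\qquad
\dot\chi+(d-2)\chi=\ve p^2z^2\psi\ . \label{first}
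\end{align}
In both theories $n=\beta\chi$, so that
$\ddot\psi+(d-2)\dot\psi=sp^2z^2\psi$. For $s>0$ the solution that is regular in
the interior is
\begin{align}
\psi=\zeta_0f_{q-1}(\sqrt s\,pz)\ ,\quad \chi=\frac\ve s\dot\psi\ ,\quad
\omega=z^2\psi\ ,\quad(\lambda-1)k=\ve p^2z^2\psi\ . \label{mode}
\end{align}
In $d=3$ this is the radial analogue of the mode in \cite{N26}. Its on-shell
action is
\begin{align}
S=-(d-1)p^2z^{2-d}\psi\zeta=S_1-p^2z^{2-d}\chi\zeta\ . \label{S2}
\end{align}

By \eqref{defA}, $\A$ is the coefficient of $\log z$ in $S$. At quadratic order
$J=p^2\zeta$ and
$W_{\mu\nu\rho\sigma}W^{\mu\nu\rho\sigma}=\frac{d-3}{d-2}p^4h_{\mu\nu}h_{\mu\nu}$
under the integral, where $W$ is the Weyl tensor. Reading off the logarithms, we
find for every even $d\geq4$
\begin{align}
\A=\int\left[\frac{(d-2)\,W_{\mu\nu\rho\sigma}\Box^{q-2}W^{\mu\nu\rho\sigma}}
{4^q(d-3)\Gamma(q)^2}
+\frac{\ve s^{q-2}\,J\Box^{q-2}J}{4^{q-2}\Gamma(q-1)^2}\right]+\cdots, \label{Aquad}
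\end{align}
up to terms of third order in the fluctuation. Both sides are polynomial in
$\ve$ and $\beta$, so the formula holds for $s\leq0$ as well. It agrees with
\eqref{U2} and \eqref{A6}.

\section{The trace at null momentum}

Assume first that $s>0$. Let $\sigma(x)$ be the plane wave of section 2, with
$\partial^2\sigma=0$, and pull back the bulk metric by $r\to r+\sigma(x)$. This
does not preserve the foliation. We denote the variation by $\hat\delta$. In
general
\begin{align}
\hat\delta G_{\mu\nu}=2\sigma NK_{\mu\nu}+2D_{(\mu}(\sigma N_{\nu)})\ , \label{dG}
\end{align}
and on a metric with $N=1$ and $N^\mu=0$ we have
\begin{align}
\hat\delta N=0\ ,\qquad\hat\delta N_\mu=\partial_\mu\sigma\ ,\qquad
\hat\delta k=\sigma\dot k-\Box\sigma\ . \label{dk}
\end{align}
Acting on the vacuum, $\hat\delta$ produces $\zeta=\sigma$, $n=0$ and
$\omega=z^2\sigma$. This is precisely the mode \eqref{mode} at $p^2=0$.

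Now add to the vacuum the scalar mode with momentum $p_1$ and the tensor mode
with momentum $p_2$. We compute the term of order $\zeta_0h_0$ in $\hat\delta I$
in two ways, at a finite cut-off $z$. The modes decay exponentially, so there is
no contribution from the deep interior.

The first way uses the chain rule. One contribution is the cubic part of $I$
evaluated on three linear solutions, which is the cubic part of $S$. The modes
contain no inverse powers of the momenta, so it is continuous as $p_3\to0$. The
other contributions are the quadratic part of $I$ evaluated on one solution and
the variation of the other. By the linear equations of motion they reduce to
boundary terms, given by the quadratic part of $S$.\footnote{In the projectable
theory the scalar mode does not obey the local lapse equation. This does not
matter, because by \eqref{dk} the variation of the tensor mode has
$\hat\delta N=0$. The vacuum and the tensor mode do obey that equation.}
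Together they make up $\int t^{\mu\nu}\hat\delta G_{\mu\nu}$, with $t^{\mu\nu}$
derived from $S$. The second term of \eqref{dG} is a diffeomorphism of the leaf
and drops out. Hence
\begin{align}
\hat\delta I\nul=\int2\sigma N\,t^{\mu\nu}K_{\mu\nu}\nul\ . \label{way1}
\end{align}

The second way splits the action as
\begin{align}
I=I_{\rm E}+I_{\rm B}\ ,\qquad
I_{\rm B}=\int dr\int N\left((1-\lambda)k^2-\alpha a^2\right).
\end{align}
The Einstein action $I_{\rm E}$ is covariant, so its variation comes only from
moving the cut-off surface. It equals
$\int\sigma N(k_{\mu\nu}k^{\mu\nu}-k^2-R)$. In $I_{\rm B}$, both $k$ and $a_\mu$
vanish on the vacuum and on the tensor mode. By \eqref{dk}, $\hat\delta a_\mu$
vanishes on both of them, while $\hat\delta k$ is zero on the vacuum and equals
$z^2h^{\mu\nu}\partial_\mu\partial_\nu\sigma$ on the tensor mode. The only
surviving term is therefore
\begin{align}
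\hat\delta I_{\rm B}=2(1-\lambda)\int dr\,d^dx\;z^{2-d}\,k\,
h^{\mu\nu}\partial_\mu\partial_\nu\sigma\ ,
\end{align}
with $k$ given by \eqref{mode}.

Subtract $\hat\delta I_{\rm E}$ from \eqref{way1}. At this order $k^2$ does not
contribute, and
$2t^{\mu\nu}k_{\mu\nu}-k_{\mu\nu}k^{\mu\nu}+\lambda k^2=(t,t)$. The difference
is thus $\int\sigma N\Hh$. We may set $N=1$ here, because $\Hh$ vanishes on the
tensor mode at linear order. We arrive at the identity
\begin{align}
\int\sigma\Hh\nul=2\ve p_1^2\int_z^\infty dy\;y^{3-d}\,
f_{q-1}(\sqrt s\,p_1y)\,f_q(p_2y)\ . \label{master}
\end{align}
It holds at any cut-off. The left hand side is evaluated on the metric that the
two modes induce there.

Let us send $z\to0$. By section 3,
\begin{align}
\int\sigma\Hh=\sum_{2\leq m<q}\int\sigma(2t_m+u_m)+\delta_\sigma\Gamma[G]
+\int\sigma u_q+\cdots, \label{lhs}
\end{align}
where $u_q$ is present only for even $d$. The term with $m=1$ vanishes
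identically. The terms in the sum are local at this order and carry a factor
$z^{2m-d}$ with $m\geq2$, while the modes are polynomial in $p^2z^2$ below order
$z^{d-2}$. These terms and $u_q$ therefore give only powers of $z$ with
polynomial coefficients, up to terms that vanish. Finally,
$\Gamma[z^{-2}g]=\Gamma[g]+\A[g]\log z$. We can now compare the logarithms, the
finite parts and the powers on the two sides of \eqref{master}.

\paragraph{The anomaly.}
For even $d$, the coefficient of $\log z$ gives
\begin{align}
\delta_\sigma\A\nul=-2\ve p_1^2\sum_{i+j=q-2}f_{q-1,i}\,f_{q,j}\,
(sp_1^2)^i\,p_2^{2j}\ . \label{dA}
\end{align}
This is a polynomial identity in the couplings, so it holds for every $s$. The
coefficient of $p_1^2p_2^{d-4}$ is
\begin{align}
-\frac{2\ve\,(-1)^q}{4^{q-2}\,(q-2)!\,(q-1)!}\ ,
\end{align}
which is non-zero whenever $\lambda\neq1$. \emph{The anomaly thus violates the
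Wess-Zumino condition in every even $d\geq4$ if and only if $\lambda\neq1$.}
This includes the case $s=0$, where for $d\geq6$ the quadratic term
\eqref{Aquad} shows no violation. Moreover, \eqref{dA} depends on $p_2$ when
$d\geq6$. By test A, the anomaly alone then excludes a scalar improvement.

As a check, in $d=6$ equation \eqref{dA} gives
$\ve p_1^2(p_2^2/4+sp_1^2/2)$. We can also vary \eqref{A6} directly. The
relevant terms are $-2\ve JP^{\mu\nu}D_\mu D_\nu\sigma$ and
$-\frac12\ve s\,\Box J\,\Box\sigma$. With $P_{\mu\nu}=p_2^2h_{\mu\nu}/8$ on the
tensor mode, they give the same result.

\paragraph{The three-point function.}
For $s>0$ and any $d\geq3$, the finite part of \eqref{master} gives
\begin{align}
\delta_\sigma\Gamma\nul&=2\ve p_1^2F+\text{polynomial}\ , \label{three}\\
F&={\rm f.p.}\int_0^\infty dy\;y^{3-d}f_{q-1}(\tilde py)\,f_q(p_2y)\ ,
\qquad\tilde p=\sqrt s\,p_1\ , \nonumber
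\end{align}
where f.p.\ means that the divergences at $y=0$ are dropped. For example,
\begin{align}
d=3:\quad F&=\frac1{\tilde p+p_2}+\frac{p_2}{(\tilde p+p_2)^2}\ , \nonumber\\
d=4:\quad F&=-\log\tilde p-\frac{p_2^4\log(p_2/\tilde p)}{(p_2^2-\tilde p^2)^2}
+\frac{p_2^2}{2(p_2^2-\tilde p^2)}+\text{const}\ .
\end{align}
At large $y$ we have $f_\gamma(y)\propto y^{\gamma-1/2}e^{-y}(1+O(1/y))$. In
every dimension the integrand therefore behaves as a non-zero multiple of
$y\,e^{-(\tilde p+p_2)y}$, and
\begin{align}
F\sim\frac{C}{(\sqrt s\,p_1+p_2)^2}\ ,\qquad C\neq0\ , \label{pole}
\end{align}
as $\sqrt s\,p_1+p_2\to0$ with positive real part.

A function of $p_1$ plus a polynomial has no such pole, so test A fails for
every $s>0$. For $s>1$, keep $p_2$ positive and move $p_1$ through the upper
half plane to $-p_2/\sqrt s$. For $s<1$, keep $p_1$ positive and move $p_2$ to
$-\sqrt s\,p_1$. In both cases we reach the pole \eqref{pole} while
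${\rm Re}(p_1+p_2)$ stays positive, so test B fails. \emph{For $\lambda\neq1$
and $s>0$, no scalar improvement makes the dual theory conformal, and if
$s\neq1$ no improvement at all does.} This applies in particular to $d=4$, where
the anomaly was inconclusive. The effect of unequal speeds on conformal
invariance was seen for probe fields in \cite{N26}. Here it appears in the
correlator of the energy-momentum tensor itself.

\paragraph{The power divergences.}
Let $\ve\beta\neq0$ and $d>6$. The functions $\chi_1$ and
$\Box\chi_2=t_3+u_3/2$ are local. The only term of $u_4$ that involves $\chi_2$
is $-2\beta D\chi_1\cdot D\chi_2$, whose integral is
$2\beta\int\chi_1\Box\chi_2$. So $U_1,\dots,U_4$ are local, and all divergences
are local for $d\leq9$.

For $d\geq10$ we also need $U_5$. It contains
\begin{align}
-2\beta\int D\chi_1\cdot D\chi_3=\beta\int\chi_1(2t_4+u_4)
=\beta^2\int\chi_1^2\,\Box\chi_2+\text{local}\ ,
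\end{align}
which is local. Using \eqref{split}, we are left with
\begin{align}
U_5=-\beta\int(D\tilde\chi_2)^2+\text{local}\ . \label{U5}
\end{align}

Consider the coefficient of $z^{6-d}p_1^2p_2^2$ in \eqref{master}. On the right
it is $2\ve f_{q,1}/(d-6)$. On the left, the term $m=2$ of \eqref{lhs} is
$2\ve\int J\Box\sigma/(d-4)$, and it contributes $2\ve f_{q,1}/(d-4)$. The rest
comes from the term $m=3$, which is $2\int\sigma\Box\chi_2$. Since
$\int\sigma\Box^2J\nul=-p_1^4$ and $f_{q,1}=-1/(2d-4)$, we find
\begin{align}
\int\sigma\Box\tilde\chi_2\nul=-\frac{\ve\,p_1^2p_2^2}{(d-2)(d-4)(d-6)}
+\text{const}\cdot p_1^4\ ,
\end{align}
for all $s$ by polynomiality. The quadratic vertex $V_{12}$ of
$\Box\tilde\chi_2$ thus does not vanish when the total momentum of its two legs
is null. The quartic vertex of \eqref{U5} is a sum over the three pairings of
terms $V_{12}V_{34}/(p_1+p_2)^2$, where $(p_1+p_2)^2$ now denotes the squared
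total momentum. It has a pole with non-zero residue, and the other two pairings
have their poles elsewhere. \emph{Hence $U_5$ is non-local.} In $d=10$ it is the
anomaly, and in $d>10$ it is a power divergence that no local counterterm
removes. The two- and three-point functions above are not affected, since the
non-locality starts at fourth order.

\section{Is there a unitary dual?}

Let $\lambda\neq1$ and $d\geq3$. We continue one of the $x^\mu$ to real time,
and identify the states of the dual theory with the normalizable bulk modes as
usual. There are three cases.

First let $s<0$. For every spacelike momentum, the equation for $\psi$ has a
solution that vanishes at the boundary, namely $z^{q-1}$ times the Bessel
function of the first kind of order $q-1$ and argument $\sqrt{-s}\,pz$. These
solutions are delta-function normalizable. They are tachyons of mass squared
$-p^2$, which is unbounded below.

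Second, let $s>0$ and $\ve<0$. The non-analytic part of \eqref{S2} gives
\begin{align}
\langle T(p)T(-p)\rangle=\frac{\ve s^{q-2}}{4^{q-2}\Gamma(q-1)^2}
\int_0^\infty\frac{m^d\,dm^2}{p^2+m^2}+\text{polynomial}\ , \label{TT}
\end{align}
where the integral is understood with subtractions. For odd $d$ it equals
$-\pi p^d/\sin\pi q$, and for even $d$ it equals $-(-p^2)^q\log p^2$. The
spectral density has the sign of $\ve$, so reflection positivity fails. These
two cases cover every projectable theory, because $s$ and $\ve$ have opposite
signs when $\beta=0$.

In the remaining case either $s=0$, or $s>0$ and $\ve>0$. Both imply
\begin{align}
\beta\geq\frac{d-2}{d-1}>0\ .
\end{align}
For $s>0$ this is the range in which ordinary Ho\v{r}ava gravity is stable
\cite{BPS}, and \eqref{TT} is positive. We therefore look at the lapse $n$,
which is gauge invariant at non-zero momentum.

Add the source term $-\int dr\,d^dx\,jn$ to the action. Equations \eqref{first}
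are unchanged, while the lapse equation of \eqref{L2} becomes
\begin{align}
n=\beta\chi-\frac{\beta z^{d-2}j}{2p^2}\ .
\end{align}
With $\varphi=z^{2-d}\chi$, the second equation in \eqref{first} reads
$\dot\varphi=\ve p^2z^{4-d}\psi$. The first one then gives
\begin{align}
(\mathcal L+sp^2)\varphi=\frac{\ve\beta}2\,j\ ,\qquad
\mathcal L=-z^{3-d}\partial_zz^{d-3}\partial_z\ .
\end{align}
The operator $\mathcal L$ is minus the radial Laplacian of $\mathbb R^{d-2}$.
The Dirichlet condition $\psi=0$ at the boundary is the condition of regularity
at its origin. So $\mathcal L$ is self-adjoint and non-negative, with purely
continuous spectrum. The two-point function of the smeared lapse
$n_j=\int dr\,j\,n$ is
\begin{align}
\langle n_j(p)\,n_j(-p)\rangle=\int_0^\infty dz\,z^{d-3}\,
j\left[-\frac{\beta}{2p^2}+\frac{\ve\beta^2}{2(\mathcal L+sp^2)}\right]j\ . \label{nn}
\end{align}
For $s>0$ the second term is a continuous superposition of massive propagators.
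For $s=0$ it does not depend on $p$, and it is finite if we take $j$ to be
$\mathcal L$ acting on a compactly supported function. In neither case can it
cancel the first term, which is a massless pole with negative residue. There is
a massless ghost for every radial profile.

These ghosts are the counterpart of the instantaneous mode of non-projectable
Ho\v{r}ava gravity \cite{BPS2}. They propagate here because the leaves contain
the time direction; related instabilities of a spacelike aether in flat space
were found in \cite{CDGT}. We conclude that \emph{no theory \eqref{action} with
$\lambda\neq1$ has a unitary dual in any $d\geq3$}.

\section{Discussions}

For two-derivative theories, we have turned the evidence of \cite{N12} into
statements that hold in every dimension. The Wess-Zumino condition fails
whenever $\lambda\neq1$ and $d\geq4$ is even. The three-point function shows
that the trace is not an artifact of an unimproved energy-momentum tensor. The
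spectrum shows that these models cannot describe unitary fixed points such as
Maxwell theory in $d>4$. In the range $\ve>0$, $s>0$ the ghost is invisible in
the two-point function of the energy-momentum tensor, so positivity of that
function is not a sufficient test for holographic models of scale invariance.

Some cases remain open. At $s=1$ we have excluded scalar improvements only. For
$s\leq0$, regularity in the interior does not define the three-point function,
and our evidence against conformal invariance is limited to the anomaly. We have
also not treated $d=2$ in the main text, or the degenerate value $\lambda=1/d$.

The derivation of \eqref{master} uses little more than the linear modes and the
variation of the non-covariant terms. We expect it to extend to the
Einstein-aether and Horndeski models of \cite{N26,LLZ}, where it could decide
whether their traces can be improved away. It would also be interesting to know
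whether higher derivative terms can remove the ghost while keeping the pole
\eqref{pole}.

\appendix
\section{The anomaly as the obstruction to restoring refoliations}

A central claim of \cite{N12} is that conformal invariance of the dual theory is
tied to the full diffeomorphism invariance of the bulk. The relation between the
constraint algebra and the Wess-Zumino condition was developed in \cite{Shyam},
and holographic renormalization was interpreted as a canonical transformation in
\cite{Papa}. Here we prove an equivalence for theories with any number of
derivatives, by a normal form argument of Poincar\'e-Dulac type. It is a
statement about formal series, and we make no claim about convergence.

Consider a parity even projectable theory on closed leaves. Around its AdS
vacuum the Hamiltonian is $H=\int(2t+\cdots)$. The dots are a series of
covariant monomials in $t_{\mu\nu}$, the curvature and their derivatives. Each
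monomial contains at least two factors of $t_{\mu\nu}$ or at least two
derivatives, with the curvature counting as two. The Hamilton-Jacobi equation
$H=0$ again takes the form \eqref{rec2}, with $U_m$ determined by the lower
orders. It defines a local $\A$, which is zero for odd $d$.

We say that refoliations can be restored if there is a local series $\mathcal C$
with $\int\mathcal C=H$ such that $\mathcal C$ and $D^\mu t_{\mu\nu}$ are first
class. This means that their Poisson brackets are combinations of these
constraints and their derivatives with local coefficients. The Hamiltonian
$\int N(r,x)\,\mathcal C$ then defines a theory with $d+1$ local gauge
symmetries, which reduces to ours for $N=N(r)$. We claim that \emph{such a
$\mathcal C$ exists if and only if $\A$ is Weyl invariant}.

Give each monomial the weight $w$, equal to $d$ times the number of factors of
$t_{\mu\nu}$ plus the number of derivatives. There are finitely many monomials
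of each weight. The bracket of terms of weights $w$ and $w'$ has weight
$w+w'-d$. With $\mathcal D=\int2t$, a density $X$ of weight $w$ obeys
$\{X,\mathcal D\}=(d-w)X$. The bracket with $\A$ preserves the weight and lowers
the number of factors of $t_{\mu\nu}$, so it is nilpotent at each weight.

We first shift the momentum by the derivative of $\sum_{m<q}S_m$. This canonical
transformation brings $H$ to
\begin{align}
H_0=\mathcal D+\A
\end{align}
plus terms of weight greater than $d$. At each weight $w>d$, the operator
$\{\,\cdot\,,H_0\}$ is $d-w$ plus a nilpotent operator, so it is invertible. A
canonical transformation with a local generator of weight $w$ therefore removes
the terms of that weight and changes only higher ones. Repeating this reduces
$H$ to $H_0$. All these transformations preserve locality and the momentum
constraint, so it suffices to prove the claim for $H_0$.

Suppose that $\A$ is Weyl invariant. The theorem of Alexakis \cite{Alexakis}
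states that a Weyl invariant integral of a local parity even curvature scalar
can be written as $\int\mathfrak a$, where $\mathfrak a$ is a multiple of the
Euler density plus a pointwise Weyl invariant. Both kinds of term obey
$\delta_{\sigma_1}\int\sigma_2\mathfrak a=\delta_{\sigma_2}\int\sigma_1\mathfrak a$.
Since $\int2\sigma t$ generates $\delta_\sigma$, the constraints
$\mathcal C=2t+\mathfrak a$ commute with each other. They are covariant, so they
are first class together with the momentum constraint.

Conversely, suppose that $\mathcal C$ exists. From $\int\mathcal C=H_0$ we see
that it has no constant term and that it contains the monomial $2t$. The first
class property gives
\begin{align}
\{\sqrt G\,\mathcal C,H_0\}=\sqrt G\,(\kappa\,\mathcal C+\cdots)\ , \label{fc}
\end{align}
with a constant $\kappa$. The dots are weight raising operators acting on
$\mathcal C$, and terms containing $D^\mu t_{\mu\nu}$, whose weight exceeds $d$.
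The monomial $t$ does not occur on the left: at weight $d$ the bracket with
$\mathcal D$ vanishes, and the bracket with $\A$ contains no $t_{\mu\nu}$. On
the right its coefficient is $2\kappa$. Hence $\kappa=0$.

Let $w_0\leq d$ be the lowest weight in $\mathcal C$. The right hand side of
\eqref{fc} now has no term of weight $w_0$. If $w_0<d$, the left hand side has
the non-zero term $(d-w_0)\sqrt G\,\mathcal C_{w_0}$, which is a contradiction.
So $w_0=d$, and the weight $d$ part of \eqref{fc} says that
$\{2\sqrt G\,t,\A\}=0$. This is the Weyl invariance of $\A$, and the claim is
proved.

Together with \eqref{dA}, this shows that for $\lambda\neq1$ and even $d\geq4$
no local correction to the Hamiltonian density, of any order, restores
refoliations in the projectable model. In odd $d$ there is no formal
obstruction. The solutions that are regular in the interior need not obey the
restored constraint, however, and \eqref{TT} shows that they do not. In odd
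dimensions the loss of conformal invariance is thus seen only in non-local
quantities such as \eqref{three}.

\end{document}
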